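\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\cG}{\mathcal G}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Rational torsion on CM abelian varieties]{Rational torsion on abelian varieties with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

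\begin{abstract}
We determine, in every dimension, the largest order of the rational torsion subgroup of a CM abelian variety over $\Q$. Let $A/\Q$ be an abelian variety of dimension $g$ that has complex multiplication over $\Qbar$. We prove that $\#A(\Q)_\tors\le 6^g$. The bound is attained by the $g$-th power of the curve $y^2=x^3+1$, and every variety attaining it is isogenous to this power. Over a number field of degree $d$ we prove the bound $(2d)^{160g}$, which has the correct shape in $g$ and $d$ simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field of degree $d$, and let $A/F$ be an abelian variety of dimension $g$. We say that $A$ has complex multiplication (CM) if $\End(A_{\Qbar})\otimes\Q$ contains a commutative semisimple algebra of dimension $2g$. The endomorphisms are not required to be defined over $F$. Olson \cite{olson} proved in 1974 that a CM elliptic curve over $\Q$ has at most $6$ rational torsion points. This value is attained by
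$$E_0\colon y^2=x^3+1.$$
Silverberg \cite{silverberg} showed that $\#A(F)_\tors$ is bounded in terms of $g$ and $d$ for all CM abelian varieties, and so raised the problem of finding the true size of the bound. Her estimates were improved by van Mulbregt \cite{mulbregt} in low dimension, and by Gaudron and R\'emond \cite{gaudron-remond} in general. For elliptic curves the upper order in $d$ is $d\log\log d$, by Clark and Pollack \cite{clark-pollack}. For a fixed variety and a varying field, the optimal exponent of $d$ was found by Ratazzi \cite{ratazzi}.

Less is known about the dependence on $g$. The arguments of \cite{silverberg} and \cite{gaudron-remond} use class field theory over a field of definition of the endomorphisms. They give bounds for $\#A(F)_\tors$ that are polynomial in $d$, but more than exponential in $g$. Reduction at the primes above $2$ and $3$, as in the work of Clark and Xarles \cite{clark-xarles}, gives a bound that is exponential in $gd$. Over $\Q$ that method gives $35^g$. To our knowledge, the exact maximum over $\Q$ was known only for $g=1$.

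In this article we find the maximum for every $g$.

\begin{theorem}\label{thm-main}
Let $A/\Q$ be an abelian variety of dimension $g$ with CM. Then
$$\#A(\Q)_\tors\le 6^g.$$
Equality holds for $A=E_0^g$. Conversely, if equality holds, then $A$ is isogenous to $E_0^g$ over $\Q$.
\end{theorem}

The first ingredient is a bound at a single prime. For a prime of norm $q$, the Weil estimates bound the torsion of order prime to $q$ by $(\sqrt q+1)^{2g}$. If the base field has a real place, we can replace this by the number of points on a product of supersingular elliptic curves of trace zero, whatever the reduction type of $A$.

\begin{theorem}\label{thm-local}
Let $F$ be a number field with a real place, let $\mathfrak p$ be a prime of $F$ of norm $q$ and residue characteristic $p$, and let $A/F$ be an abelian variety of dimension $g$ with CM. Then the prime-to-$p$ part of $\#A(F)_\tors$ is at most $(q+1)^g$.
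\end{theorem}

For $F=\Q$ and $p=2,3,5$ the bounds are $3^g$, $4^g$ and $6^g$. All three are attained, by powers of $E_0$ or of $y^2=x^3-x$. Multiplying the three inequalities gives only $\#A(\Q)_\tors\le 72^{g/2}$, so Theorem \ref{thm-main} needs finer information on the $2$- and $3$-primary parts. The tools that provide it also work over any number field, where they give the following.

\begin{theorem}\label{thm-degree}
Let $F$ be a number field of degree $d$, and let $A/F$ be an abelian variety of dimension $g$ with CM. Then $\#A(F)_\tors\le(2d)^{160g}$. If $F$ has a real place, then $\#A(F)_\tors\le(2d+2)^{40g}$.
\end{theorem}

\begin{remark}
Let $T(g,d)$ be the maximum of $\#A(F)_\tors$ over all CM abelian varieties of dimension $g$ and all fields of degree at most $d$. Since $[\Q(E_0[n]):\Q]\le 2n^2$, the variety $E_0^g$ shows that $T(g,d)\ge\max(6,d/8)^g$. Theorem \ref{thm-degree} therefore gives
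$$\log T(g,d)\asymp g\log(2d),$$
with absolute implied constants. The constants $40$ and $160$ are far from optimal, and for fixed $g$ and large $d$ the earlier bounds are better. We do not know whether $T(g,d)\le(Cd\log\log 3d)^g$ for an absolute constant $C$.
\end{remark}

The proofs rest on the fact that complex conjugation acts on the center of the endomorphism algebra as its canonical involution. In dimension one, this is the action of complex conjugation on the Cartan subgroup, which was used to constrain torsion by Bourdon, Clark and Stankewicz \cite{bcs}, and to constrain Galois images by Lozano-Robledo \cite{lozano}. In higher dimension the Galois group may permute the eigenspaces of the center in a complicated way. We deal with this in two steps. We use different Galois elements on different blocks of eigenspaces, and we use Frattini's argument to pass to the invariants of a Sylow subgroup without losing control of the cyclotomic character.

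\subsection{Structure of the paper}
Section \ref{sec-prelim} describes the Galois action on the eigenspaces of the center. Theorem \ref{thm-local} is proved in Section \ref{sec-frob}. In Section \ref{sec-sylow} we bound the $\ell$-primary torsion in terms of Sylow subgroups. Section \ref{sec-small} treats reflex fields of degree $2$ and $4$, which need a separate argument. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and Theorem \ref{thm-degree} in Section \ref{sec-degree}.

\section{Preliminaries}\label{sec-prelim}

Number fields are subfields of $\Qbar\subset\mathbb C$, and $c$ denotes complex conjugation. In Sections \ref{sec-prelim}--\ref{sec-main} we assume that $F\subset\R$, so that $c\in G_F=\Gal(\Qbar/F)$. We fix a CM abelian variety $A/F$ of dimension $g\ge1$, and put $P=A(F)_\tors$.

We write $\chi\colon G_F\to\Zhat^\times$ for the cyclotomic character, and also for its $\ell$-adic component when $\ell$ is clear. The valuation $v=v_\ell$ on $\Qbar_\ell$ is normalized by $v(\ell)=1$. The $p$-part of an integer $n$ is $n_p$. The $n$-th cyclotomic polynomial is $\Phi_n(T)$, and $\Phi_n(T,U)$ is its homogenization.

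\subsection{The center of the endomorphism algebra}
Let $A_1,\dots,A_s$ be the isotypic components of $A_{\Qbar}$. The center of $\End(A_{\Qbar})\otimes\Q$ is a product of CM fields $Z=K_1\times\dots\times K_s$, and we denote its canonical involution by $z\mapsto\bar z$. Let $\Psi_i\subset\Hom(K_i,\Qbar)$ be the set of embeddings that occur in the tangent space of $A_i$. The pairs $(K_i,\Psi_i)$ are primitive CM types. Hence they have no non-trivial automorphisms, and they are pairwise non-isomorphic because the simple factors are pairwise non-isogenous (see \cite[Ch.~II]{shimura}). The group $G_F$ acts on $Z$, and we let $G$ be its image in $\operatorname{Aut}(Z)$.

\begin{lemma}\label{lem-center}
An element $\sigma\in G_F$ fixes $K_i$ pointwise if and only if $\sigma\circ\Psi_i=\Psi_i$. The element $c$ acts on $Z$ by $z\mapsto\bar z$. In particular, $c$ is central in $G$.
\end{lemma}

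\begin{proof}
If $\sigma$ maps $K_i$ to $K_j$, then its semilinear action on the tangent space shows that $\Psi_j=\sigma\circ\Psi_i\circ\sigma^{-1}$. If $\sigma$ fixes $K_i$ pointwise, this gives $\sigma\circ\Psi_i=\Psi_i$. Conversely, if $\sigma\circ\Psi_i=\Psi_i$, then $\sigma$ is an isomorphism $(K_i,\Psi_i)\to(K_j,\Psi_j)$, so $j=i$ and the isomorphism is the identity.

Composing $\Psi_i$ with $c$ on the left is the same as composing it with the involution on the right. So the same argument applies to the map $z\mapsto c(\bar z)$, and shows that it is the identity. Finally, the involution commutes with every automorphism of $Z$.
\end{proof}

Fix a prime $\ell$. Put $V=V_\ell(A)\otimes\Qbar_\ell$ and $X=\Hom(Z,\Qbar_\ell)$, and let $\cG$ be the image of $G_F$ in $\GL(V)$. Both $\chi$ and the action on $Z$ factor through $\cG$. We have an eigenspace decomposition
$$V=\bigoplus_{x\in X}V_x,\qquad\sigma V_x=V_{\sigma x},\quad\text{where }\sigma x=x\circ\sigma^{-1}.$$
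We write $\bar x=cx$, and note that $\bar x\ne x$. For $O\subseteq X$ we put $V_O=\bigoplus_{x\in O}V_x$.

If $x$ factors through $K_i$, then its stabilizer is the pointwise stabilizer of $K_i$. Thus the length of the orbit of $x$ under a subgroup depends only on $i$, and not on $x$ or $\ell$.

A polarization over $F$ gives an alternating form on $V$, on which $\cG$ acts with multiplier $\chi$. The Rosati involution induces $z\mapsto\bar z$ on $Z$. Hence the form pairs $V_x$ perfectly with $V_{\bar x}$, and trivially with the other eigenspaces. An open subgroup of $\cG$ commutes with all endomorphisms, and therefore lies in their commutant, which is $Z\otimes\Q_\ell$.

\begin{lemma}\label{lem-scalar}
Let $S\subset\cG$ be a finite subgroup, let $\sigma\in\cG$ normalize $S$, and let $O\subseteq X$ be an $S$-orbit. Then some power $\sigma^M$, with $M\ge1$, acts on $V_O$ as a scalar $s$. If $\bar O=\sigma^jO$ for some $j\geq 0$, then $s^2=\chi(\sigma)^M$.
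\end{lemma}

\begin{proof}
Choose $M$ such that $\sigma^M$ centralizes $S$ and lies in $Z\otimes\Q_\ell$. Then $\sigma^M$ acts on each $V_x$ by a scalar $s_x$. Since $\sigma^M$ commutes with $S$ and with $\sigma$, the function $x\mapsto s_x$ is invariant under both. The alternating form gives $s_xs_{\bar x}=\chi(\sigma)^M$, and both claims follow.
\end{proof}

\subsection{Fixed points and determinants}
Torsion is not an isogeny invariant, so we work with the following quantity.

\begin{defn}
Let a compact group $\Delta$ act continuously on a finite-dimensional $\Qbar_\ell$-vector space $U$. We let $m(\Delta,U)\in[0,\infty]$ be the supremum of the numbers
$$\frac{1}{[E:\Q_\ell]}\log_\ell\#(U_E/T)^\Delta,$$
where $E/\Q_\ell$ is finite, $U_E$ is a $\Delta$-stable $E$-structure on $U$, and $T\subset U_E$ is a $\Delta$-stable $\mathcal O_E$-lattice.
\end{defn}

These numbers do not change if we enlarge $E$. Clearly $v_\ell(\#P)\le m(\cG,V)$, and $m$ can only increase when $\Delta$ is replaced by a subgroup.

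\begin{lemma}\label{lem-m}
With notation as above:
\begin{enumerate}
\item $m(\Delta,U)\le v(\det(1-\sigma\mid U))$ for every $\sigma\in\Delta$.
\item If $U'\subseteq U$ is $\Delta$-stable, then $m(\Delta,U)\le m(\Delta,U')+m(\Delta,U/U')$.
\item If $S\subseteq\Delta$ is a finite subgroup of order prime to $\ell$, with normalizer $N(S)$, then $m(\Delta,U)\le m(N(S),U^S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if the determinant is non-zero, then the kernel of $1-\sigma$ on $U_E/T$ has the same order as $T/(1-\sigma)T$. Part (2) is the left exactness of invariants. For (3), averaging over $S$ gives $(U_E/T)^S=U_E^S/T^S$.
\end{proof}

A \emph{block} is a sum $B$ of some of the $A_i$. We write $Z_B$ and $X_B$ for the corresponding parts of $Z$ and $X$. For $\sigma\in G_F$ and $k\ge1$, let $B_k(\sigma)$ be the sum of those $A_i$ whose embeddings have $\langle\sigma\rangle$-orbits of length $k$. By Lemma \ref{lem-center}, these blocks are stable under $\sigma$ and $c$. Parts (1) and (2) of Lemma \ref{lem-m} give the following.

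\begin{cor}\label{cor-blocks}
For each $k$, let $\tau_k$ be an element of the group generated by $\sigma$ and $c$. Then, for every prime $\ell$,
$$v_\ell(\#P)\le\sum_k v_\ell\bigl(\det(1-\tau_k\mid V_\ell(B_k(\sigma)))\bigr).$$
\end{cor}

We shall also use the following inequality. If $y\in\Z_\ell$ satisfies $v(y-1)>1/(\ell-1)$, then
\begin{equation}\label{eq-val}
v(1-y\zeta)\le v(1-y)\quad\text{for every root of unity }\zeta.
\end{equation}
It holds because $v(1-\zeta)\le1/(\ell-1)$ for $\zeta\ne1$.

\section{Frobenius elements and complex conjugation}\label{sec-frob}

We first show that an element with a power acting as the involution has the characteristic polynomial of a supersingular Frobenius.

\begin{lemma}\label{lem-super}
Let $\tau\in G_F$ stabilize a block $B$, and suppose that $\tau^j$ acts on $Z_B$ by $z\mapsto\bar z$, where $j=1$ or $2$. Let $N\ge1$. Then there are integers $a_n\ge0$ with $\sum_na_n\varphi(n)=(\dim B)/j$ such that, for every prime $\ell\mid N$,
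$$\det(T-\tau\mid V_\ell(B))\equiv\prod_n\Phi_n\bigl(T^{2j},\chi(\tau)^j\bigr)^{a_n}\pmod{N\Z_\ell}.$$
In particular, $\det(1-\tau\mid V_\ell(B))\equiv\pm\prod_n\Phi_n(\chi(\tau)^j)^{a_n}\pmod{N\Z_\ell}$.
\end{lemma}

\begin{proof}
By the Chebotarev density theorem, there is a Frobenius element $\pi\in G_F$, at a prime of good reduction of norm $q$ prime to $N$, that acts as $\tau$ does on $A[N]$, on $\mu_N$ and on $Z$. Then $\pi$ stabilizes $B$. Its characteristic polynomial on $V_\ell(B)$ lies in $\Z[T]$, and is the same for all $\ell\nmid q$.

Every orbit of $\pi$ on $X_B$ has length $2j$, so this polynomial has the form $f(T^{2j})$. By Lemma \ref{lem-scalar} with $S=1$, each root of $f$ is $q^j$ times a root of unity. Since $f$ has rational coefficients, $f(Y)=\prod_n\Phi_n(Y,q^j)^{a_n}$. Now reduce modulo $N$, and use $q\equiv\chi(\tau)\bmod N$.
\end{proof}

A CM abelian variety has potentially good reduction everywhere \cite[Theorem 6]{serre-tate}. Thus the following result applies to every block, over a field of definition of that block.

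\begin{theorem}[Serre--Tate, {\cite[Theorems 2 and 3]{serre-tate}}]\label{thm-st}
Let $B$ be an abelian variety with potentially good reduction at a prime of norm $q$, and let $\ell\nmid q$. The inertia group acts on $V_\ell(B)$ through a finite quotient, with an integer-valued character independent of $\ell$. If $\sigma$ is any element of the decomposition group that lifts Frobenius, then its characteristic polynomial on $V_\ell(B)$ lies in $\Z[T]$, is independent of $\ell$, and has all its roots of absolute value $\sqrt q$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm-local}}
We may assume that $F\subset\R$. Let $N$ be the prime-to-$p$ part of $\#P$, let $\sigma$ lift Frobenius at $\mathfrak p$, and put $B_k=B_k(\sigma)$. The block $B_k$ is defined over the fixed field of its stabilizer. That stabilizer contains $\sigma$, so the corresponding prime above $\mathfrak p$ still has norm $q$.

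Let $k\ge2$. Then $\sigma$ permutes the eigenspaces of $B_k$ in cycles of length $k$. By Theorem \ref{thm-st}, its characteristic polynomial on $V_\ell(B_k)$, for $\ell\ne p$, is $f_k(T^k)$, where $f_k\in\Z[Y]$ has degree $2(\dim B_k)/k$ and roots of absolute value $q^{k/2}$. Hence
$$0<|f_k(1)|\le(1+q^{k/2})^{2(\dim B_k)/k}\le(1+q)^{\dim B_k}.$$

On $B_1$ we use $c\sigma$ instead. It acts on $Z_{B_1}$ as the involution, and $\chi(c\sigma)\equiv-q\bmod N$. By Lemma \ref{lem-super} and Corollary \ref{cor-blocks}, $N$ divides the non-zero integer
$$\prod_n\Phi_n(-q)^{a_n}\prod_{k\ge2}f_k(1),\qquad\text{where }\sum_na_n\varphi(n)=\dim B_1.$$
Since $|\Phi_n(-q)|\le(q+1)^{\varphi(n)}$, we get $N\le(q+1)^g$. \qed

\section{Sylow subgroups and primary torsion}\label{sec-sylow}

The group $\cG$ has an open normal pro-$\ell$ subgroup, so its Sylow $p$-subgroups are finite for $p\ne\ell$. We use Frattini's argument in the following form. If a closed normal subgroup $\mathcal N$ of $\cG$ contains a Sylow $p$-subgroup $S$ of $\cG$, then $\cG=\mathcal N\cdot N(S)$.

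\begin{prop}\label{prop-odd}
Let $\ell$ be odd, and suppose that $\chi(\cG)\supseteq1+\ell^h\Z_\ell$ with $h\ge1$. Put $y=1+\ell^h$, and let $S$ be a Sylow $2$-subgroup of $\cG$ containing $c$. Then there is $z\in N(S)$ such that $y^{-1}z$ has finite order, equal to a power of $\ell$. Moreover,
$$v_\ell(\#P)\le h\dim V^S.$$
\end{prop}

\begin{proof}
The composition of $\chi$ with the projection $\Z_\ell^\times\to1+\ell\Z_\ell$ is trivial on $S$. By Frattini's argument, some $z\in N(S)$ maps to $y^2$. Replacing $z$ by its pro-$\ell$ component, we may assume that $z$ is a pro-$\ell$ element and that $\chi(z)=y^2$.

Since $c\in S$, every $S$-orbit $O$ satisfies $\bar O=O$. Lemma \ref{lem-scalar} then gives $z^{2M}=y^{2M}$ for some $M\geq 1$. So the pro-$\ell$ element $y^{-1}z$ has finite order. By \eqref{eq-val}, every eigenvalue of $1-z$ has valuation at most $h$, and the bound follows from parts (3) and (1) of Lemma \ref{lem-m}.
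\end{proof}

For $\ell=2$ we cannot put $c$ inside $S$. Instead, we compare an element with its conjugate by $c$.

\begin{prop}\label{prop-two}
Let $\ell=2$, and suppose that $\chi(\cG)\supseteq1+2^h\Z_2$ with $h\ge2$. Let $S$ be a Sylow $p$-subgroup of $\cG$, for an odd prime $p$. Then
$$v_2(\#P)\le\frac{h+1}{2}\dim V^S.$$
If $G/\langle c\rangle$ has odd order, then $(h+1)/2$ may be replaced by $h/2$.
\end{prop}

\begin{proof}
We have $\chi(S)=1$. By Frattini's argument, there is $\sigma\in N(S)$ with $\chi(\sigma)=y=1+2^h$.

Let $\cG_0$ be the kernel of $\cG\to G$. Since $c$ is central in $G$, it normalizes $\cG_0S$, in which $S$ is a Sylow subgroup. Hence $cSc^{-1}=\gamma S\gamma^{-1}$ for some $\gamma\in\cG_0$. The element $c'=\gamma^{-1}c$ lies in $N(S)$, and it acts on $X$ by $x\mapsto\bar x$.

Write $U=V^S=\bigoplus_OU_O$, where $O$ runs over the $S$-orbits in $X$ and $U_O=V_O^S$. We have $\bar O\ne O$, because $S$ has odd order. The alternating form pairs $U_O$ perfectly with $U_{\bar O}$, because $\chi(S)=1$.

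By Lemma \ref{lem-m}, it suffices to bound $m$ separately for each orbit of $\langle\sigma,c'\rangle$ on the set of summands $U_O$. Fix $O$. Let $n=\dim U_O$, let $k$ be the length of the $\langle\sigma\rangle$-orbit of $O$, and put $W=\bigoplus_{i=0}^{k-1}\sigma^iU_O$. We have
$$\det(1-\sigma\mid W)=\det(1-\sigma^k\mid U_O).$$
We distinguish three cases.

\begin{enumerate}
\item Suppose that $\bar O$ lies in the $\langle\sigma\rangle$-orbit of $O$. Then $k=2j$ is even, and $W$ is stable under $c'$. By Lemma \ref{lem-scalar}, the eigenvalues of $\sigma^k$ on $U_O$ are $y^j$ times roots of unity. By \eqref{eq-val}, the contribution of $W$ is at most
$$n(h+v(j))\le nhj=\tfrac h2\dim W.$$

\item Suppose that $k=1$. Both $c'$ and $c'\sigma$ interchange $U_O$ and $U_{\bar O}$. For one of them, say $\tau$, we have $\chi(\tau)=\pm u$ with $2\le v(u-1)\le h$. By Lemma \ref{lem-scalar}, the eigenvalues of $\tau^2$ on $U_O$ are $u$ times roots of unity. The contribution of $U_O\oplus U_{\bar O}$ is therefore at most $nh$, which is $h/2$ times its dimension.

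\item Suppose that $k\ge2$, and that $\bar O$ is not in the $\langle\sigma\rangle$-orbit of $O$. The spaces $W$ and $c'W$ are both stable under $\sigma$ and under $\sigma'=c'\sigma c'^{-1}$, and these two elements permute the summands in the same way. We bound the contribution of $W$; that of $c'W$ is bounded in the same way.

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $\sigma^k$ on $U_O$. Their ratios are roots of unity, by Lemma \ref{lem-scalar}. The eigenvalues of $\sigma'^k$ on $U_O$ are those of $\sigma^k$ on $U_{\bar O}$, which by duality are the numbers $y^k/\alpha_i$.

Put $h'=v(1-y^k)=h+v(k)$. If $v(1-\alpha_i)>h'$ and $v(1-y^k/\alpha_j)>h'$ for some $i$ and $j$, then $v(1-y^k\alpha_i/\alpha_j)>h'$, contrary to \eqref{eq-val}. So for one of $\sigma$ and $\sigma'$, all $n$ valuations are at most $h'$. The contribution of $W$ is at most
$$nh'=\frac{h+v(k)}{k}\dim W.$$
The factor equals $(h+1)/2$ if $k=2$, and is at most $h/2$ if $k\ge3$.
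\end{enumerate}
Adding the contributions proves the first claim. In case (3) with $k=2$, the element $\sigma$ has an orbit of length $2$ on the set of pairs $\{O,\bar O\}$. This cannot happen if $G/\langle c\rangle$ has odd order, which proves the second claim.
\end{proof}

Now let $F=\Q$, and suppose that $A$ is simple over $\Q$. Then $G_\Q$ permutes the $A_i$ transitively. By Lemma \ref{lem-center}, the stabilizers of the points of $X$ are the conjugates of $G_L$, where $L$ is the reflex field of $(K_1,\Psi_1)$. We put
$$r=[L:\Q].$$
Then every $G$-orbit in $X$ has length $r$, and $r$ is even.

\begin{cor}\label{cor-dilute}
Let $A/\Q$ be simple, let $p\ne\ell$, and let $S$ be a Sylow $p$-subgroup of $\cG$. Then $\dim V^S\le2g/r_p$. Consequently,
$$v_3(\#P)\le\frac{2g}{r_2},\qquad\text{and}\qquad v_2(\#P)\le\frac{3g}{r_p}\quad\text{for every odd prime }p.$$
\end{cor}

\begin{proof}
The image of $S$ is a Sylow subgroup of $G$, so the length of each $S$-orbit $O$ is divisible by $r_p$. For $x\in O$, the projection $V_O^S\to V_x$ is injective, so $\dim V_O^S\le(\dim V_O)/r_p$. Since $\chi$ is surjective, we may now apply Proposition \ref{prop-odd} with $h=1$, and Proposition \ref{prop-two} with $h=2$.
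\end{proof}

\section{Reflex fields of degree $2$ and $4$}\label{sec-small}

In this section $A/\Q$ is simple and $r\le4$. We apply Lemma \ref{lem-super} to elements whose cyclotomic character is as generic as possible. For $y\in\Zhat^\times$, let
$$D_n(y)=\prod_\ell\ell^{\,v_\ell(\Phi_n(y_\ell))}.$$

\begin{defn}
An element $y=(y_\ell)\in\Zhat^\times$ is \emph{admissible} if $y_2=5$ and $y_\ell$ is a topological generator of $\Z_\ell^\times$ for every odd $\ell$, with at most one exception $\ell_0\ge7$. At the exceptional prime, $y_{\ell_0}$ must be the square of a generator if $\ell_0\ne13$, and the fourth power of a generator if $\ell_0=13$. We call $\sigma\in G_\Q$ admissible if $\chi(\sigma)$ is.
\end{defn}

\begin{lemma}\label{lem-adm}
If $y$ is admissible, then $D_n(\pm y)\le6^{\varphi(n)}$ and $D_n(y^2)\le36^{\varphi(n)}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We have $\Phi_n(-T)=\pm\Phi_{n'}(T)$ for some $n'$ with $\varphi(n')=\varphi(n)$. Also, $\Phi_n(T^2)$ is a product of cyclotomic polynomials of total degree $2\varphi(n)$. So it suffices to bound $D_n(y)$.

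For odd $\ell$, let $e_\ell$ be the order of $y_\ell$ modulo $\ell$. Since $y_\ell^{\ell-1}\not\equiv1\bmod\ell^2$, the valuation $v_\ell(\Phi_n(y_\ell))$ is $1$ if $n=e_\ell\ell^j$ for some $j\ge0$, and is $0$ otherwise. The valuation $v_2(\Phi_n(5))$ is $2$ for $n=1$, is $1$ for $n=2,4,8,\dots$, and is $0$ otherwise. It follows that
$$D_1=4,\qquad D_2=6,\qquad D_3\le13,\qquad D_4=10,\qquad D_6\le21.$$
This settles the cases with $\varphi(n)\le2$.

Suppose that $\varphi(n)\ge4$. Then $D_n$ is squarefree, and its only possible prime factors are $n+1$, $2n+1$ and the largest prime factor of $n$. If $\varphi(n)=4$, then $n\in\{5,8,10,12\}$ and $D_n\le5\cdot11\cdot21<6^4$. If $\varphi(n)=6$, then $n\le18$ and $D_n\le18\cdot19\cdot37<6^6$. If $\varphi(n)\ge8$, then $n\le\varphi(n)^2$ and $D_n\le3n^3\le3\varphi(n)^6<6^{\varphi(n)}$.
\end{proof}

\begin{lemma}\label{lem-good}
Suppose that an admissible $\sigma$ satisfies one of the following conditions:
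\begin{enumerate}
\item $\sigma x\in\{x,\bar x\}$ for all $x\in X$;
\item $\sigma^2x=\bar x$ for all $x\in X$.
\end{enumerate}
Then $\#P\le6^g$.
\end{lemma}

\begin{proof}
Let $y=\chi(\sigma)$ and $N=\#P$. In case (1), only the blocks $B_1(\sigma)$ and $B_2(\sigma)$ occur. The element $c\sigma$ acts as the involution on the first, and $\sigma$ does so on the second. By Lemma \ref{lem-super} and Corollary \ref{cor-blocks}, $N$ divides $\prod_nD_n(-y)^{a_n}D_n(y)^{b_n}$, where $\sum_n(a_n+b_n)\varphi(n)=g$. In case (2), $N$ divides $\prod_nD_n(y^2)^{a_n}$, where $\sum_na_n\varphi(n)=g/2$. In both cases Lemma \ref{lem-adm} gives $N\le6^g$.
\end{proof}

A few quartic fields admit no such $\sigma$. For them we use the inertia group at $3$.

\begin{lemma}\label{lem-inertia}
Suppose that $r=4$, and that a generator of tame inertia at $3$ acts on $X$ with all orbits of length $4$. Then $\#P<6^g$.
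\end{lemma}

\begin{proof}
Let $I_w\subset I$ be the wild inertia and inertia subgroups of a decomposition group at $3$. Let $\iota\in I$ lift the given generator, and let $\pi$ lift Frobenius. Let $\ell\ne3$. By Lemma \ref{lem-m},
$$v_\ell(\#P)\le v_\ell\bigl(\det(1-\pi\mid V^I)\bigr)+v_\ell\bigl(\det(1-\iota\mid V^{I_w}/V^I)\bigr).$$

The group $G$ is the Galois group of the normal closure of a quartic CM field, so it is a $2$-group. Hence $I_w$ acts trivially on $X$, and $V^{I_w}=\bigoplus_xV_x^{I_w}$. By Theorem \ref{thm-st}, the characteristic polynomial of $\iota$ on $V^{I_w}$ is a product of cyclotomic polynomials, independent of $\ell$. By our hypothesis it is a polynomial in $T^4$, so we may write it as $(T^4-1)^af(T^4)$ with $f(1)\ne0$. Then $a+\deg f\le g/2$ and $\dim V^I=a$, and
$$\det(1-\iota\mid V^{I_w}/V^I)=4^af(1),\qquad|f(1)|\le2^{\deg f}.$$

The space $V^I$ comes from the Tate module of the special fiber of the N\'eron model \cite[\S1]{serre-tate}. This fiber has no toric part, since $A$ has potentially good reduction. So $\det(1-\pi\mid V^I)$ is the number of $\F_3$-points of an abelian variety of dimension $a/2$, and is at most $(1+\sqrt3)^a$.

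Thus the prime-to-$3$ part of $\#P$ is at most $(4+4\sqrt3)^a2^{\deg f}<11^{g/2}$. Its $3$-part is at most $3^{g/2}$, by Corollary \ref{cor-dilute}. Hence $\#P<33^{g/2}<6^g$.
\end{proof}

\begin{prop}\label{prop-small}
If $A/\Q$ is simple and $r\le4$, then $\#P\le6^g$.
\end{prop}

\begin{proof}
If $r=2$, then every admissible $\sigma$ satisfies condition (1) of Lemma \ref{lem-good}.

Let $r=4$. Write $L=L^+(\sqrt{-\delta})$, where $L^+=\Q(\sqrt{d_1})$ is real quadratic and $\delta\in L^+$ is totally positive, with conjugate $\delta'$. Let $d_1$ be squarefree, and let $d_2$ be the squarefree part of $\delta\delta'$. Then $d_2$ is a norm from $L^+$. The reflex of a CM type is primitive, and a biquadratic CM field has no primitive type \cite[\S\S8.3--8.4]{shimura}. Hence $d_2\ne1$.

Each orbit in $X$ is isomorphic to the $G$-set $\{\pm\sqrt{-\delta},\pm\sqrt{-\delta'}\}$, on which $c$ acts by $-1$. An element that fixes $\sqrt{d_1}$ satisfies condition (1) of Lemma \ref{lem-good}. An element that moves both $\sqrt{d_1}$ and $\sqrt{d_2}$ acts as a $4$-cycle, and satisfies condition (2).

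Every admissible $\sigma$ moves each of $\sqrt2$, $\sqrt3$ and $\sqrt5$. Also, if a squarefree integer $n>0$ has a prime factor $\ell_0\ge7$, then we can prescribe the action of an admissible $\sigma$ on $\sqrt n$, by choosing whether or not $\ell_0$ is exceptional. So some admissible $\sigma$ fixes $\sqrt{d_1}$, and we are done, unless
$$d_1\in\{2,3,5,30\}.$$
In that case every admissible $\sigma$ moves $\sqrt{d_1}$. Then some admissible $\sigma$ also moves $\sqrt{d_2}$, and we are done, unless
$$d_2\in\{6,10,15\}.$$

For these $d_1$, neither $10$ nor $15$ is a norm from $\Q(\sqrt{d_1})$. Indeed, $5$ is inert if $d_1=2$ or $3$. If $d_1=5$ or $30$ and $w=2$ or $3$, then the Hilbert symbol is $(d_1,5w)_5=\left(\frac w5\right)=-1$. So $d_2=6$. The prime $3$ is inert in $\Q(\sqrt2)$ and in $\Q(\sqrt5)$, so $6$ is not a norm from these fields. We are left with $d_1\in\{3,30\}$ and $d_2=6$. Here $3$ ramifies in both $\Q(\sqrt{d_1})$ and $\Q(\sqrt{d_2})$. A generator of tame inertia at $3$ therefore acts as a $4$-cycle, and Lemma \ref{lem-inertia} applies.
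\end{proof}

\section{Torsion over the rational numbers}\label{sec-main}

If $A'\subset A$ is an abelian subvariety over $\Q$, then $A'$ and $A/A'$ have CM, and
$$\#A(\Q)_\tors\le\#A'(\Q)_\tors\cdot\#(A/A')(\Q)_\tors.$$
By induction on $g$, it suffices to prove both the bound and the statement about equality in Theorem \ref{thm-main} when $A$ is simple over $\Q$. We assume this throughout the section.

\subsection{Proof of the bound in Theorem \ref{thm-main}}
There are three cases.
\begin{enumerate}
\item Suppose that $r$ has an odd prime factor. The $2$-part of $\#P$ is at most $2^g$, by Corollary \ref{cor-dilute}. The odd part is at most $3^g$, by Theorem \ref{thm-local} with $p=2$. Hence $\#P\le6^g$.
\item Suppose that $8\mid r$. The $3$-part of $\#P$ is at most $3^{g/4}$, by Corollary \ref{cor-dilute}. The prime-to-$3$ part is at most $4^g$, by Theorem \ref{thm-local} with $p=3$. Since $4\cdot3^{1/4}<6$, we get $\#P<6^g$.
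\item Otherwise $r=2$ or $4$, and Proposition \ref{prop-small} applies. \qed
\end{enumerate}

\subsection{The case of equality}
Suppose that $\#P=6^g$, and put $K=\Q(\sqrt{-3})$. We must show that $A$ is isogenous to $E_0$.

First take $\ell=3$, and let $S$ be a Sylow $2$-subgroup of $\cG$ containing $c$. Proposition \ref{prop-odd} gives $\dim V^S\ge g$. The fixed space $V^c$ is Lagrangian of dimension $g$, so $V^S=V^c$. Thus $S$ acts trivially on $V^c$, and by duality it acts on $V/V^c$ through $\chi$. An element of $S\cap\ker\chi$ is then unipotent of finite order, hence trivial. So $S=\langle c\rangle$. It follows that the image of $G_K$ in $\GL(V_3(A))$ has order prime to $2$, and that $G/\langle c\rangle$ has odd order. The same argument applies to $E_0$.

If $r>2$, then $r$ has an odd prime factor. The last assertion of Proposition \ref{prop-two}, together with the bound on $\dim V^S$ in Corollary \ref{cor-dilute}, gives $v_2(\#P)\le2g/3$, a contradiction. So $r=2$. The $3$-adic image has a unique open subgroup of index $2$, so $L=K$. Hence $A_{\Qbar}$ is isogenous to $E_0^g$.

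Let $\Lambda=\Hom(E_{0,\Qbar},A_{\Qbar})\otimes\Q$. It is a $K$-vector space on which $G_K$ acts linearly through a finite group $H$, and $V_\ell(A)\cong\Lambda\otimes_KV_\ell(E_0)$. Taking $\ell=3$, we see that $H$ has odd order.

Since $E_0[2]\subset E_0(K)$, the group $G_K$ acts on $V_2(E_0)$ through a pro-$2$ group. The kernel of this action therefore surjects onto $H$, and it acts on $V_2(A)$ through $H$. As $\#P$ is even, part (3) of Lemma \ref{lem-m} shows that $\Lambda^H\ne0$. Finally, $c$ acts semilinearly on the $K$-vector space $\Lambda^H$, so it has a non-zero fixed vector. A multiple of this vector is a non-zero homomorphism $E_0\to A$ over $\Q$, which is an isogeny because $A$ is simple. This completes the proof of Theorem \ref{thm-main}. \qed

\section{Number fields of arbitrary degree}\label{sec-degree}

We first assume that $F\subset\R$, and we put $d=[F:\Q]$ and $R=\log(2d+2)$. For a prime $\ell$, let $t_\ell=\dim_{\F_\ell}A(F)[\ell]$. We bound the numbers $t_\ell$ first, and then use Section \ref{sec-sylow} to control the exponents.

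\begin{prop}\label{prop-rank}
We have $\sum_\ell t_\ell\log\ell\le12gR$.
\end{prop}

\begin{proof}
For $1\le a\le d+1$, let $\tilde a\in\Zhat^\times$ have component $a$ at the primes $\ell\nmid a$, and component $1$ at the other primes. The group $\chi(G_F)$ has index at most $d$. So there are $a\ne b$ in this range, and $\sigma\in G_F$, with $\chi(\sigma)=\tilde a/\tilde b$. Put $y=a/b$. The primes dividing $ab$ contribute at most $2g\log(ab)\le4gR$ to the sum. From now on $\ell$ divides $\#P$ but not $ab$.

Fix $k$, and put $B=B_k(\sigma)$ and $\tau=\sigma^kc$. Then $\tau$ acts on $Z_B$ as the involution, and its $\ell$-adic cyclotomic character is $-y^k$. Apply Lemma \ref{lem-super} with $N=\#P$, and absorb the sign by reindexing the cyclotomic polynomials. We obtain integers $a_{k,n}\geq 0$, independent of $\ell$, with $\sum_na_{k,n}\varphi(n)=\dim B$, such that the characteristic polynomial of $\tau$ on $B[\ell]$ is $\prod_n\Phi_n(T^2,y^k)^{a_{k,n}}$.

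Let $e=e(\ell,k)$ be the order of $y^k$ modulo $\ell$. Then the algebraic multiplicity of $1$ as an eigenvalue of $\tau^2$ on $B[\ell]$ is
$$\mu=\sum_{n\,:\,n/n_\ell=e}\frac{2a_{k,n}\varphi(n)}{\varphi(e)}.$$

Let $H\subset G_F$ be the pointwise stabilizer of $Z_B$, and let $\Delta=\langle\sigma\rangle H$. The quotient $\Delta/H$ is cyclic of order $k$ and acts freely on $X_B$. So $V_\ell(B)\otimes\Qbar_\ell$ is induced from $H$ as a representation of $\Delta$, and is unchanged by twisting with a character of $\Delta/H$. Consequently, the $k/k_\ell$ characters $\Delta/H\to\overline\F_\ell^\times$ all occur among the composition factors of $B[\ell]\otimes\overline\F_\ell$ with the same multiplicity $u_k$. They are all trivial on $\tau^2\in H$, so $u_k\le\mu k_\ell/k$.

By the Brauer--Nesbitt theorem, $t_\ell\le\sum_ku_k$. Therefore
$$t_\ell\le\sum_{k,n}2a_{k,n}\varphi(n)\,w(\ell,k,n),\qquad
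w(\ell,k,n)=\begin{cases}\dfrac{k_\ell}{k\,\varphi(e)}&\text{if }n/n_\ell=e,\\[2mm]0&\text{otherwise.}\end{cases}$$
Since $\sum_{k,n}2a_{k,n}\varphi(n)=2g$, it remains to prove that
\begin{equation}\label{eq-w}
\sum_\ell w(\ell,k,n)\log\ell\le4R\qquad\text{for all $k$ and $n$.}
\end{equation}

We use the estimate $0<|\Phi_e(a^m,b^m)|\le(2d+2)^{m\varphi(e)}$, valid for all $e,m\geq 1$. As $y^k\equiv y^{k/k_\ell}\bmod\ell$, the prime $\ell$ divides $\Phi_e(a^{k/k_\ell},b^{k/k_\ell})$. So each single term of \eqref{eq-w} is at most $R$. We divide the non-zero terms into three groups.
\begin{itemize}
\item If $\ell\nmid nk$, then $e=n$ and $\ell$ divides $\Phi_n(a^k,b^k)$. These terms add up to at most $R$.
\item If $\ell\mid n$, then $\ell$ is the largest prime factor of $n$, because $e\mid\ell-1$. There is at most one such term.
\item Among the primes $\ell\mid k$, at most one has $k_\ell>\sqrt k$. The others contribute at most $(\log k)/\sqrt k<R$ in total.
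\end{itemize}
This proves \eqref{eq-w}, and the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm-degree}}
We continue to assume that $F\subset\R$. The image of the $\ell$-adic cyclotomic character has index dividing $d$. So Proposition \ref{prop-odd} applies with $h=1+v_\ell(d)$, and Proposition \ref{prop-two} applies with $h=2+v_2(d)$. The latter gives
$$v_2(\#P)\le(3+v_2(d))g.$$

Let $\ell$ be odd, and let $z=y\tau$ be the element of Proposition \ref{prop-odd}, so that $y=1+\ell^h$ and $\tau$ has $\ell$-power order. Write $V_\ell(A)=\bigoplus_{j\ge0}V^{(j)}$, where the eigenvalues of $\tau$ on $V^{(j)}$ have order exactly $\ell^j$. The partial sums of this decomposition induce a filtration of $P[\ell^\infty]$. Its $j$-th graded piece is a subgroup of the kernel of $1-z$ on $V^{(j)}/T^{(j)}$, for some $\tau$-stable lattice $T^{(j)}$.

For $j=0$ this kernel is killed by $\ell^h$. For $j\ge1$, the element $1-y\zeta_{\ell^j}$ is a uniformizer of $\Z_\ell[\zeta_{\ell^j}]$. So the kernel is killed by $\ell$, and has dimension at most $2g/\varphi(\ell^j)$ over $\F_\ell$. Moreover, each graded piece is a subquotient of $P[\ell^\infty]$, and so is generated by $t_\ell$ elements. We use this last fact for $j\le2$, and the dimension bound for $j\ge3$. This gives
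$$v_\ell(\#P)\le(h+2)t_\ell+\sum_{j\ge3}\frac{2g}{\varphi(\ell^j)}\le3t_\ell+2g\,v_\ell(d)+\frac{2g}{\ell(\ell-1)^2}.$$
The sum of $(\log\ell)/(\ell(\ell-1)^2)$ over the odd primes is less than $1/4$. By Proposition \ref{prop-rank}, and since $R\ge\log4$, we obtain
$$\log\#P\le36gR+2g\log d+\tfrac12g+3g\log2\le40gR.$$
This proves the bound $(2d+2)^{40g}$, which is at most $(2d)^{160g}$, for fields with a real place.

Finally, suppose that $F$ has no real place. Let $F'=F\cdot c(F)$ and $F^+=F'\cap\R$. Then $[F':F^+]=2$ and $[F^+:\Q]\le d^2/2$. The Weil restriction $A^+$ of $A_{F'}$ to $F^+$ has dimension $2g$, has CM, and satisfies $A^+(F^+)=A(F')\supseteq A(F)$. By the real case,
$$\#A(F)_\tors\le(d^2+2)^{80g}\le(2d)^{160g}.$$
This completes the proof of Theorem \ref{thm-degree}. \qed

\end{document}
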